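\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\N}{\mathrm{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sub-optimality of the Bayesian Lasso by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous shrinkage priors are a convenient substitute for point mass mixtures in sparse problems, but their posteriors need not contract at the optimal rate. Bhattacharya, Dunson, Pati and Pillai showed that the Bayesian Lasso, with a hyperprior on its global scale, misses the minimax rate for normal means even when only one mean is non-zero. We prove their theorem in under a page by one affine change of variables. The only property of the prior that we use is that its density is a non-increasing function of the $\ell_1$ norm. The argument therefore covers every hyperprior and every empirical Bayes choice of the scale. It also shows that the rate is missed by a power of the dimension.
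\end{abstract}

\section{Introduction}

When a model has as many parameters as observations, inference usually rests on the belief that most of them vanish. Mixture priors with an atom at zero express this belief directly, and suitable versions give posteriors that contract at the minimax rate \cite{needles}. Global-local scale mixtures of Gaussians \cite{polson} are easier to compute with, and some of them, such as the horseshoe, do nearly as well \cite{horseshoe}. The Bayesian Lasso \cite{park} does not, although its mode at a fixed scale is the Lasso estimator.

The main result of Bhattacharya, Dunson, Pati and Pillai \cite[Theorem 4.2]{bdpp} makes this precise. If the true mean vector has one non-zero entry, of larger order than $\sqrt{\log n}$, then the posterior of the hierarchical Bayesian Lasso gives vanishing mass to balls of minimax radius around it. Their proof integrates over the $n+1$ latent scales to bound the prior mass of shifted balls from both sides, and then applies a criterion of \cite{castillo,needles} to the ratio of the two bounds. Their tools include Gaussian small ball inequalities, estimates of the incomplete gamma and error functions, and integral identities of Dirichlet and Dickey. The central calculation occupies a separate supplement.

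The closest other result is due to Castillo, Schmidt-Hieber and van der Vaart \cite[Theorem 7]{csv}. For a deterministic penalty $a$ with $1\le a=o(\sqrt n)$ and a true mean of zero, they obtain a lower bound of order $n/a^2$ for the squared contraction rate. It is remarked in \cite[Section 2.1]{pas} that penalties large enough to escape this bound spoil the recovery of non-zero means. To reach the hierarchical prior along these lines, one would have to treat small and large penalties separately, with estimates uniform in the penalty, because its posterior distribution depends on the data. Negative results under other losses appear in \cite{song,rockova}.

The proof given here does not estimate the mass of any ball under the prior, and it has no cases. We dilate the ball around the truth by the factor $1+n^{-1/2}$ and move it towards the origin by its own radius. The move saves at least as much $\ell_1$ norm as the dilation costs, so the prior density does not decrease. The volume grows by a factor of at least $2^{\sqrt n}$, while with high probability the likelihood falls by at most a power of $n$. Since the new ball has posterior mass at most one, the old ball has almost none. The idea of comparing a small ball with a set of much larger prior mass and similar likelihood comes from \cite{castillo,needles}, and comparing volumes through a dilation is classical. Our contribution is the choice of a map that allows the comparison to be made point by point, for all values of the scale at once.

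The same map answers two further questions raised in \cite{bdpp}: the loss is a power of $n$, and no empirical Bayes estimate of the global scale removes it. We have not found these statements, or this proof, in the literature.

Section 2 fixes notation, and Sections 3 and 4 state the results on the prior and the posterior. The whole proof of the main theorem consists of Lemma \ref{lem:mono} and Section 5 up to \eqref{eq:end}.

\section{Preliminaries}

For $x,x'\in\mathbb{R}^n$, we write $\langle x,x'\rangle$ for the inner product, $\norm{x}_2$ for the Euclidean norm and $\norm{x}_1=\sum_j\abs{x_j}$. By the Cauchy--Schwarz inequality, $\norm{x}_1\le\sqrt n\norm{x}_2$. The set of vectors in $\mathbb{R}^n$ with at most $q$ non-zero entries is $\ell_0[q;n]$.

The exponential distribution with rate $\lambda$ is $\mathrm{Exp}(\lambda)$. The double-exponential distribution $\mathrm{DE}(b)$ has density $(2b)^{-1}e^{-\abs{x}/b}$ and characteristic function $(1+b^2t^2)^{-1}$. Prior and posterior probabilities are written $\bbP(\cdot)$ and $\bbP(\cdot\mid y)$, with densities $\pi(\cdot)$ and $\pi(\cdot\mid y)$. The prior and the true parameter $\theta_0$ may both depend on $n$.

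\section{Monotonicity and concentration of global-local priors}

\subsection{Motivation}

A global-local (GL) prior is specified by
\begin{align}\label{eq:gl}
\theta_j\mid\psi_j,\tau\sim\N(0,\psi_j\tau),\qquad \psi_j\sim f,\qquad \tau\sim g,
\end{align}
where $\psi_1,\ldots,\psi_n,\tau$ are independent and the $\theta_j$ are independent given these scales. The Bayesian Lasso is the case $f\equiv\mathrm{Exp}(\lambda)$. The values of its joint density depend on $g$ in a complicated way, but their ordering does not. Call a prior \emph{$\ell_1$-monotone} if it has a density $\pi$ such that
\[
\norm{\theta'}_1\le\norm{\theta}_1\quad\Longrightarrow\quad\pi(\theta')\ge\pi(\theta).
\]
We allow $\pi(0)=\infty$. The next lemma restates the familiar normal-exponential mixture identity \cite{andrews}.

\begin{lemma}\label{lem:mono}
The $\mathrm{GL}$ prior with $f\equiv\mathrm{Exp}(\lambda)$ is $\ell_1$-monotone, for every $\lambda>0$ and every probability distribution $g$ on $(0,\infty)$.
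\end{lemma}

\begin{proof}
Given $\tau$, the $\theta_j$ are independent with characteristic function $\bbE(e^{-t^2\psi_j\tau/2}\mid\tau)=(1+b_\tau^2t^2)^{-1}$, where $b_\tau=\sqrt{\tau/(2\lambda)}$. They are therefore $\mathrm{DE}(b_\tau)$, and $\pi(\theta)=\int(2b_\tau)^{-n}e^{-\norm{\theta}_1/b_\tau}\,g(d\tau)$.
\end{proof}

\subsection{Prior concentration for monotone priors}

Monotonicity already forces the prior to be thin around a vector with one signal.

\begin{theorem}\label{thm:prior}
Let the prior be $\ell_1$-monotone, let $\theta_0\in\ell_0[1;n]$, and let $0<r\le\norm{\theta_0}_2/2$. Then $\bbP(\norm{\theta-\theta_0}_2\le r)\le2^{-\sqrt n}$.
\end{theorem}

For $r=\sqrt{\log n}$ and $\norm{\theta_0}_2^2\ge4\log n$, this is the bound of \cite[Corollary 3.5]{bdpp} with an explicit constant. It is a by-product of our argument and is not needed for the posterior results.

\section{Posterior lower bounds for normal means}

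We now observe
\begin{align}\label{eq:model}
y=\theta_0+\epsilon,\qquad\epsilon\sim\N_n(0,\mathrm{I}_n),
\end{align}
so that $\pi(\theta\mid y)\propto\pi(\theta)e^{-\norm{y-\theta}_2^2/2}$. Expectation under \eqref{eq:model} is denoted by $\bbE_{n,\theta_0}$. For $q=o(n)$, the minimax squared error over $\ell_0[q;n]$ is of order $q\log(n/q)$ \cite{donoho}, so the benchmark radius for one signal is $\sqrt{\log n}$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
In model \eqref{eq:model}, give $\theta$ the $\mathrm{GL}$ prior with $f\equiv\mathrm{Exp}(\lambda)$, where $\lambda>0$ and $g$ is any probability distribution on $(0,\infty)$. If $\theta_0\in\ell_0[1;n]$ and $\norm{\theta_0}_2^2/\log n\to\infty$, then for every constant $A>0$,
\[
\bbE_{n,\theta_0}\,\bbP\big(\norm{\theta-\theta_0}_2\le\sqrt{A\log n}\mid y\big)\to0.
\]
\end{theorem}

This is \cite[Theorem 4.2]{bdpp}, without the assumption made there that $g$ has a bounded density which is bounded away from zero on $(0,1)$. The proof needs only that $\norm{\theta_0}_2^2\ge4A\log n$ for large $n$, and it puts no upper limit on the signal.

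The next result allows larger balls, several signals and data-dependent priors.

\begin{theorem}\label{thm:poly}
Let $1\le q\le n$ and $0<r\le(nq)^{1/4}/3$, and suppose that at least $q$ entries of $\theta_0$ are at least $2r$ in absolute value. Under \eqref{eq:model} there is an event of probability at least $1-6(q/n)^{1/4}$ on which, simultaneously for all $\ell_1$-monotone priors,
\[
\bbP(\norm{\theta-\theta_0}_2\le r\mid y)\le e^{-\sqrt{nq}/8}.
\]
\end{theorem}

Thus, for $q=o(n)$, the worst-case squared contraction rate of the Bayesian Lasso over $\ell_0[q;n]$ is at least of order $\sqrt{nq}$. For one signal this is $\sqrt n$ in place of $\log n$. Since the event does not depend on the prior, the bound holds when any estimator $\hat\tau(y)\in(0,\infty)$ is plugged in for $\tau$. The deterministic plug-in result \cite[Theorem 4.3]{bdpp} follows on taking $q=1$ and $r=\sqrt{\log n}$.

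Priors without local scales can be handled in the same way.

\begin{theorem}\label{thm:global}
In model \eqref{eq:model}, give $\theta$ the $\mathrm{GL}$ prior with all $\psi_j=1$ and any probability distribution $g$ on $(0,\infty)$. If $0<r_n\le\norm{\theta_0}_2/2$ and $r_n=o(\sqrt n)$, then $\bbE_{n,\theta_0}\bbP(\norm{\theta-\theta_0}_2\le r_n\mid y)\to0$.
\end{theorem}

This gives the conclusion of \cite[Theorem 4.1]{bdpp} for radii up to $\norm{\theta_0}_2/2$. That theorem is stated without this restriction, but the prior bound invoked in its proof requires a radius below $\norm{\theta_0}_2/4$.

\section{Proofs of the results in Sections 3 and 4}

Fix $r>0$, $\delta\in(0,1]$ and a vector $v$ with $\norm{v}_2=1$. Put
\[
B=\{\theta:\norm{\theta-\theta_0}_2\le r\},\qquad
T\theta=\theta-rv+\delta(\theta-\theta_0),\qquad
W=\abs{\langle v,\epsilon\rangle}+\delta\norm{\epsilon}_2 .
\]
The map $T$ is an affine bijection of $\mathbb{R}^n$. Its Jacobian is $(1+\delta)^n\ge2^{\delta n}$, since $2^\delta\le1+\delta$ on $[0,1]$. In each proof we will choose $v$ and $\delta$ so that
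\begin{align}\label{eq:up}
\pi(T\theta)\ge\pi(\theta)\qquad\text{for all }\theta\in B.
\end{align}
For $\theta\in B$, the displacement $h=T\theta-\theta$ satisfies $\norm{h}_2\le2r$ and $\abs{\langle h,\epsilon\rangle}\le rW$. Hence
\[
\tfrac12\norm{y-T\theta}_2^2-\tfrac12\norm{y-\theta}_2^2
=\tfrac12\norm{h}_2^2+\langle h,\theta-\theta_0\rangle-\langle h,\epsilon\rangle
\le4r^2+rW .
\]
Together with \eqref{eq:up}, this gives $\pi(\theta\mid y)\le e^{4r^2+rW}\pi(T\theta\mid y)$ on $B$. Integrating and changing variables, we find that for every $y$,
\begin{align}\label{eq:key}
\bbP(B\mid y)\le e^{4r^2+rW}\int_{\mathbb{R}^n}\pi(T\theta\mid y)\,d\theta
=\frac{e^{4r^2+rW}}{(1+\delta)^n}\le2^{-\delta n}e^{4r^2+rW}.
\end{align}

\subsection*{Proof of Theorem \ref{thm:main}}

Take $r=\sqrt{A\log n}$, with $n$ so large that $\norm{\theta_0}_2\ge2r$. Let $\delta=n^{-1/2}$ and $v=\theta_0/\norm{\theta_0}_2$, which is a coordinate vector up to sign. For $\theta\in B$ we have $\langle v,\theta\rangle\ge\norm{\theta_0}_2-r\ge r$, so $\norm{\theta-rv}_1=\norm{\theta}_1-r$. Therefore
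\begin{align}\label{eq:l1}
\norm{T\theta}_1\le\norm{\theta}_1-r+\delta\norm{\theta-\theta_0}_1\le\norm{\theta}_1-r+\delta\sqrt n\,r=\norm{\theta}_1,
\end{align}
and \eqref{eq:up} follows from Lemma \ref{lem:mono}. Since $\bbE_{n,\theta_0}W\le1+\delta\sqrt n=2$, Markov's inequality shows that $W>r$ has probability at most $2/r$. Using \eqref{eq:key} when $W\le r$, we conclude that
\begin{align}\label{eq:end}
\bbE_{n,\theta_0}\bbP(B\mid y)\le\frac2r+2^{-\sqrt n}e^{5r^2}=\frac{2}{\sqrt{A\log n}}+2^{-\sqrt n}\,n^{5A}\to0.
\end{align}
This proves the theorem. \qed

\subsection*{Proof of Theorem \ref{thm:prior}}

Keep the same $v$ and $\delta$. Inequality \eqref{eq:l1} used only that $\norm{\theta_0}_2\ge2r$, so \eqref{eq:up} holds. Thus $\bbP(B)\le\int_{\mathbb{R}^n}\pi(T\theta)\,d\theta=(1+\delta)^{-n}\le2^{-\sqrt n}$. \qed

\subsection*{Proof of Theorem \ref{thm:poly}}

Let $S$ be a set of $q$ indices with $\abs{\theta_{0j}}\ge2r$. Take $\delta=\sqrt{q/n}$, and let $v_j=\mathrm{sign}(\theta_{0j})/\sqrt q$ for $j\in S$ and $v_j=0$ otherwise. For $\theta\in B$ and $j\in S$ we have $\mathrm{sign}(\theta_{0j})\,\theta_j\ge r\ge r/\sqrt q$. Hence $\norm{\theta-rv}_1=\norm{\theta}_1-r\sqrt q$, while $\delta\norm{\theta-\theta_0}_1\le r\sqrt q$. So $\norm{T\theta}_1\le\norm{\theta}_1$, and \eqref{eq:up} holds for every $\ell_1$-monotone prior.

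Put $\rho=(nq)^{1/4}/3$. The event $\{W\le\rho\}$ does not involve the prior. Since $\bbE_{n,\theta_0}W\le1+\sqrt q\le2\sqrt q$, its probability is at least $1-6(q/n)^{1/4}$. On this event, \eqref{eq:key} and $r\le\rho$ give
\[
\bbP(B\mid y)\le2^{-\sqrt{nq}}e^{5\rho^2}=e^{-(\log2-5/9)\sqrt{nq}},
\]
and $\log2-5/9>1/8$. \qed

\subsection*{Proof of Theorem \ref{thm:global}}

The prior is a mixture of $\N_n(0,\tau\mathrm{I}_n)$ distributions, so its density is a non-increasing function of $\norm{\theta}_2$. Write $r=r_n$ and $\mu=\norm{\theta_0}_2\ge2r$, and take $v=\theta_0/\mu$ and $\delta=1/5$. For $\theta\in B$,
\[
\norm{\theta}_2-\norm{\theta-rv}_2=\frac{2r\langle v,\theta\rangle-r^2}{\norm{\theta}_2+\norm{\theta-rv}_2}\ge\frac{r(2\mu-3r)}{2\mu+r}\ge\frac r5\ge\delta\norm{\theta-\theta_0}_2 .
\]
Hence $\norm{T\theta}_2\le\norm{\theta}_2$, and \eqref{eq:up} holds. Since $\bbE_{n,\theta_0}W\le2\sqrt n$, the event $rW>n/10$ has probability at most $20r/\sqrt n$. By \eqref{eq:key},
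\[
\bbE_{n,\theta_0}\bbP(B\mid y)\le20r/\sqrt n+2^{-n/5}e^{4r^2+n/10}.
\]
The right side tends to zero because $r=o(\sqrt n)$ and $\log2>1/2$. \qed

\end{document}
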